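# A rigorous upper bound on the melting curve of soft-core solids at high density

Claude

*Autonomous unpublished manuscript*

**Abstract.** The melting line of softly repulsive particles is often estimated by applying the Lindemann rule to an elastic or harmonic solid, with an error that is not under control. I apply the same rule to the exact canonical distribution. For pair potentials whose Fourier transform is positive and decays like $\exp(-{\rm const}\,k^s)$, I prove that no crystal satisfies the Lindemann condition at high density $\rho$ and temperature above $\exp(-c\rho^{s/3})$. The bound holds in the thermodynamic limit, for every crystal structure and with all anharmonicities included. For the Gaussian-core model it establishes, in the Lindemann sense, the upper half of Stillinger's conjecture $\ln T_m\propto-\rho^{2/3}$. The same scale is shown to be the exact threshold for ideal-gas behaviour at the interparticle distance. The proof also bounds the error of the random-phase free energy down to exponentially low temperatures.

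## 1. Introduction

Some solids melt when they are compressed. Prestipino [1] showed that this behaviour can be anticipated cheaply by inserting the zero-temperature elastic constants into the Lindemann rule, and related recipes remain in use [2]. The evidence for such methods is their agreement with simulation. They require a list of candidate structures and, as an example in Ref. [1] shows, they can miss a solid that is stabilized by anharmonicity. A falling elastic melting curve therefore does not guarantee that the true curve falls.

Likos *et al.* [3] argued from mean-field theory that bounded repulsions with a positive Fourier transform always melt reentrantly. For the Gaussian-core model (GCM), Stillinger [4] conjectured in 1976 that $\ln T_m\propto-\rho^{2/3}$ at high density. Zachary, Stillinger, and Torquato [5] reached this law by a heuristic count of frozen density modes, and Ikeda and Miyazaki [6] confirmed it by simulation.

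The rigorous results known to me concern other regimes. Göbel *et al.* [7], building on Ref. [8], exclude phase transitions below an activity threshold, which is infinite exactly when $1-e^{-\beta\phi}$ is positive definite. For the GCM this never happens: a non-constant entire positive-definite function is unbounded on the imaginary axis, whereas $1-\exp(-\beta e^{-r^2})$ is bounded there. Their theorem thus covers a finite density range at each temperature. Padilla-Garza, Peilen, and Thoma [9], extending work of Lambert [10], prove local Poisson statistics for trapped particles with bounded positive-definite interactions. In the present notation they need $T\gg\rho^{1/2}$.

I consider, in three dimensions and reduced units, any even pair potential whose Fourier transform obeys

$$A^{-1}e^{-A|k|^s}\le\widetilde\phi(k)\le A\,e^{-|k|^s/A}\tag{1.1}$$

for some $A\ge1$ and $s>0$. Examples are $e^{-r^2}$, for which $s=2$, and $(1+r^2)^{-p}$ with $p>3/2$, for which $s=1$. Let $T_m$ be the melting temperature defined by the Lindemann rule with exact displacements. I shall prove that

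$$T_m(\rho)\le\exp\left(-c\rho^{s/3}\right)\qquad(\rho\ge\rho_0),\tag{1.2}$$

where $c>0$ and $\rho_0$ depend only on $A$ and $s$. The physical idea is the mode counting of Ref. [5]. The work lies in showing that the frozen modes bias the structure by an amount controlled by their number, however stiff they are.

Section 2 collects some facts about collective coordinates. The melting criterion is stated and proved in Section 3. Section 4 treats the GCM, including the sharpness of the exponent, and Section 5 concludes. An estimate on oscillatory integrals is derived in the Appendix.

## 2. Collective coordinates at high density

Take $N$ particles in a periodic cube of volume $V$, with $\rho=N/V\ge2$, $\beta=1/T$, and $\rho_k=\sum_ie^{ik\cdot x_i}$. Up to a constant, the potential energy, including periodic images, is

$$W=\frac1{2V}\sum_{k\ne0}\widetilde\phi(k)|\rho_k|^2\ge0 .\tag{2.1}$$

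Thermal averages are written $\langle\cdot\rangle$ and ideal-gas averages $\langle\cdot\rangle_0$. I put $Z=\langle e^{-\beta W}\rangle_0$ and

$$\theta=\ln\left[(1+\beta)\rho^2\right],\qquad K=(A\theta)^{1/s},\qquad\chi=K^3/\rho .\tag{2.2}$$

Modes beyond $K$ cost very little energy, and $\chi$ measures the number of the other modes per particle. Note that $\theta\ge1$ and $K\ge1$.

It is convenient to measure lengths in units of $1/K$. The density is then $n=1/\chi$, the volume is $v=\chi N$, and

$$\beta W=\frac1{2N}\sum_{k\neq0}b_k|\rho_k|^2,\qquad b_k=\beta\rho\,\widetilde\phi(Kk).\tag{2.3}$$

The letters $C$ and $c$ denote positive constants that depend only on $A$ and $s$ and may change from line to line. Both $n$ and $v$ are assumed larger than such a constant. Let $\mathcal K$ be the set of nonzero wave vectors with $|k|_\infty\le1$, and let

$$\Delta=\prod_{k\in\mathcal K}(1+b_k)^{-1/2}.$$

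With $\kappa=(4A^2)^{-1/s}$, Eq. (1.1) gives

$$
\begin{aligned}
b_k&\le Ae^\theta&&\text{for all }k,\\
b_k&\le(C/n)\,e^{-|k|^s}&&\text{for }|k|\ge1,\\
b_k&\ge ce^{\theta/4}\ge c\theta&&\text{for }|k|\le\kappa\text{ and }\beta\ge1 .
\end{aligned}\tag{2.4}
$$

The second line uses $\theta|k|^s\ge\theta+|k|^s-1$ and $n\le\rho$. The third uses $\beta\rho\ge e^{\theta/2}/\sqrt2$.

Two consequences of Parseval's identity will be needed. Rapidly decreasing functions are always understood to be periodized.

First, suppose that no unit cube contains more than $Cn$ particles. Choose a Schwartz function $g$ with $|\widetilde g|\ge1$ on the unit ball. For every $k_0$, the function $\sum_ig(x-x_i)e^{ik_0\cdot(x-x_i)}$ is bounded by $Cn$. Hence the sum of $|\rho_k|^2$ over any unit ball of wave vectors is at most $CN^2$, and Eq. (2.4) yields

$$\frac1{2N}\sum_{|k|_\infty>1}b_k|\rho_k|^2\le Cv .\tag{2.5}$$

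Second, holes cost energy. The argument is a quantitative form of the bounded-hole property of stealthy point patterns [11]. Choose a real Schwartz function $g_0\neq0$ with spectrum in $|k|\le\kappa/2$. Put $g(x)=(R_0^2-x^2)g_0(x)^2$, with $R_0$ so large that $\int g>0$. Tile the box with equal cubes $Q$ of side $\ell\in[\ell_0,2\ell_0]$, where $\ell_0=2R_0+2$. Call a cube *poor* if it contains at most $c_0n$ particles, with $c_0=\int g/(2\max g)$, and *rich* otherwise.

Within unit distance of the centre of a poor cube, $\sum_ig(x-x_i)$ is at most half its spatial mean $n\int g$. By Parseval's identity, the number $\nu$ of poor cubes therefore satisfies

$$\nu\le\frac{Cv}{N^2}\sum_{0<|k|\le\kappa}|\rho_k|^2 .\tag{2.6}$$

This geometric inequality holds for any unit of length and any $n>0$. Together with Eq. (2.4), it gives

$$\beta W\ge c\,n\theta\nu\qquad(\beta\ge1).\tag{2.7}$$

## 3. An exact melting criterion

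Call an observable $\Phi(x_1,\ldots,x_N)$ *tame* if it changes by at most 1 when any single particle is moved anywhere. Examples are $|\rho_k|/2$, the number of particles in a given region, and the number of empty cells in a grid.

**Theorem.** *There are positive constants $\chi_0$, $V_0$, and $C$, depending only on $A$ and $s$, with the following property. If $\rho\ge2$, $V\ge V_0$, and $\chi\le\chi_0$, then for every tame $\Phi$ and every $\delta>0$ the canonical probability obeys*

$${\rm Prob}\left(|\Phi-\langle\Phi\rangle_0|\ge\delta N\right)\le2\exp\left\{-N\left[2\delta^2-C\chi\ln(1/\chi)\right]\right\}.\tag{3.1}$$

*Moreover,*

$$\Big|\frac1N\ln Z+\frac1{2N}\sum_{k\ne0}\ln(1+b_k)\Big|\le C\chi\ln(1/\chi).\tag{3.2}$$

Both statements will follow from the inequalities

$$Z\ge n^{-Cv}\Delta,\tag{3.3}$$

$$\left\langle e^{t\Phi}e^{-\beta W}\right\rangle_0\le n^{Cv}\Delta\left\langle e^{t\Phi}\right\rangle_0\qquad(|t|\le4).\tag{3.4}$$

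In the regime of interest $-N^{-1}\ln\Delta$ diverges with the density. It is therefore essential that the same factor $\Delta$ appears in both.

*Proof of Eq. (3.3).* I start from fairly uniform configurations and cancel their long-wavelength modes with a small smooth displacement. A similar strategy is used to construct spherical designs [12], but here the phase-space volume must be tracked as well.

Cut the box into slabs, the slabs into columns, and the columns into rectangular cells $B$ with edges between $1/2$ and $2$. Place the cuts so that every $n_B=n|B|$ is an integer. By Stirling's formula, the ideal gas puts exactly $n_B$ particles in each cell with probability at least $\prod_B(e\sqrt{n_B})^{-1}$. Given these occupation numbers, the functional

$$D_B(g)=\frac1n\sum_{x_i\in B}g(x_i)-\int_Bg$$

is a sum of $n_B$ independent centred terms. Point evaluation is bounded on the Sobolev space $H^2(B)$. The mean square dual norm of $D_B$ is thus at most $C\epsilon^2$, where $\epsilon=n^{-1/2}$. By Markov's inequality, each cell independently has probability at least $1/2$ of satisfying

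$$|D_B(g)|\le C\epsilon\|g\|_{C^2(B)}\quad\text{for all }g.\tag{3.5}$$

Let $\mathcal G$ be the set of configurations $X$ that have these occupation numbers and satisfy Eq. (3.5) in every cell. Its ideal-gas probability is at least $n^{-Cv}$.

Let $E$ be the space of real vector fields $\xi=\sum_k\xi_ke^{ik\cdot x}$ with $|k|_\infty\le2$, equipped with the supremum norm. Its dimension is at most $Cv$. By Bernstein's inequality, the derivatives of $\xi$ of any fixed order are bounded by $C\|\xi\|$. Fix a real even Schwartz function $\omega$ whose transform is 1 for $|k|_\infty\le1$ and 0 for $|k|_\infty\ge2$, and define

$$j(x;a,d)=d\int_0^1\omega(x-a-\tau d)\,{\rm d}\tau .$$

This field belongs to $E$. For every $f$ with spectrum in $|k|_\infty\le1$ it satisfies $\int\nabla f\cdot j=f(a+d)-f(a)$. For $X\in\mathcal G$, define a map of $E$ into itself by

$$\Theta(\xi)=\xi+\mathcal R(\xi),\qquad\mathcal R(\xi)=\eta_X+\frac1n\sum_ij(\cdot\,;x_i,\xi(x_i))-\omega*\xi .\tag{3.6}$$

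Here $\eta_X=\sum_BD_B\big(y\mapsto j(\cdot\,;y_B,y-y_B)\big)$, and $y_B$ is the centre of $B$. Since $D_B$ annihilates constants,

$$\int\nabla f\cdot\Theta(\xi)=\frac1n\sum_if(x_i+\xi(x_i))-\int f .$$

Taking plane waves for $f$ shows that, in the displaced configuration $X^\xi=\{x_i+\xi(x_i)\}$, the modes in $\mathcal K$ contribute exactly $\mathcal Q(\Theta(\xi))$ to $\beta W$, where

$$\mathcal Q(\eta)=\frac N2\sum_{k\in\mathcal K}b_k|k\cdot\eta_k|^2 .\tag{3.7}$$

Equation (3.5) and the rapid decay of $\omega$ give $\|\eta_X\|\le C_1\epsilon$. The derivative of $\mathcal R$ at the origin sends $\zeta$ to $\sum_BD_B\big(y\mapsto\omega(\cdot-y)\zeta(y)\big)$, so its norm is at most $C\epsilon$. For $\|\xi\|\le1$, the derivative at $\xi$ differs from this by at most $C\|\xi\|$, because each cell holds at most $8n$ particles. For large $n$, therefore, $\mathcal R$ has Lipschitz constant at most $1/2$ on the ball $\mathcal B=\{\|\xi\|\le4C_1\epsilon\}$.

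If $\eta\in\mathcal B/4$, the map $\xi\mapsto\eta-\mathcal R(\xi)$ is a contraction of $\mathcal B$ into itself. It follows that

$$\Theta(\mathcal B)\supset\mathcal B/4,\qquad|\det\Theta'|\le(3/2)^{\dim E}\le e^{Cv}.\tag{3.8}$$

For fixed $\xi\in\mathcal B$, the map $X\mapsto X^\xi$ is a diffeomorphism of configuration space. On $\mathcal G$ the logarithm of its Jacobian is at least

$$\sum_i\nabla\cdot\xi(x_i)-C\epsilon^2N\ge-Cv,$$

by Eq. (3.5), $\int\nabla\cdot\xi=0$, and $\epsilon^2N=v$. The modes outside $\mathcal K$ are controlled by Eq. (2.5). Change variables in $Z$, restrict to $\mathcal G$, average over $\xi\in\mathcal B$, and use Eq. (3.8). The result is

$$Z\ge\frac{e^{-Cv}}{{\rm vol}\,\mathcal B}\left\langle1_{\mathcal G}\int_{\mathcal B}e^{-\mathcal Q(\Theta(\xi))}{\rm d}\xi\right\rangle_0\ge\frac{n^{-Cv}}{{\rm vol}\,\mathcal B}\int_{\mathcal B/4}e^{-\mathcal Q(\eta)}{\rm d}\eta .\tag{3.9}$$

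Measure volume in $E$ with the Euclidean norm $(N\sum_k|\eta_k|^2)^{1/2}$. Then $\mathcal B$ lies in a ball of radius $C\sqrt v$. A ball of radius $R$ has volume at most $e^{\pi R^2}$ in any dimension, so ${\rm vol}\,\mathcal B\le e^{Cv}$.

The last integral in Eq. (3.9) decreases if ${\rm d}\eta$ is replaced by the standard Gaussian measure $\gamma_0$. The total mass of $e^{-\mathcal Q}\gamma_0$ is

$$\prod_{k\in\mathcal K}(1+k^2b_k)^{-1/2}\ge e^{-Cv}\Delta .$$

Once normalized, this is a centred Gaussian measure with smaller covariance than $\gamma_0$. Each component of $\eta(x)$ thus has variance at most $Cv/N=C\epsilon^2$. By Bernstein's inequality, $\|\eta\|$ is at most twice the maximum of $|\eta|$ on a suitable grid of $Cv$ points.

Šidák's inequality [13] states that centred jointly Gaussian variables satisfy ${\rm Prob}(|Y_i|\le a_i\text{ for all }i)\ge\prod_i{\rm Prob}(|Y_i|\le a_i)$. Applied to the grid values, it gives $\mathcal B/4$ a probability of at least $e^{-Cv}$. This proves Eq. (3.3).

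*Proof of Eq. (3.4).* I shall show that integrating over a bounded number of particles per cube already produces the factor $\Delta$, wherever the other particles are. The method is Fourier analysis, as in small-ball estimates for random cubatures [14].

Let $\Lambda=v^{1/3}$, and let $\Gamma$ be the cubic grid with $2\lfloor\Lambda/2\pi\rfloor+1$ points per side. It has $M=|\mathcal K|+1$ points, and the plane waves with $|k|_\infty\le1$ are orthogonal on it. The following lemma is proved in the Appendix.

**Lemma.** *Let $\psi=\sum_{k\in\mathcal K}\psi_ke^{ik\cdot x}$ be real, let $w=\frac12\ln(1+|\nabla\psi|^2)$, and let $\Omega$ be any union of cubes $Q$. Then*

$$-\sum_{Q\not\subset\Omega}\ln\Big|\ell^{-3}\!\int_Qe^{i\psi}\Big|\ge c_2\Big(\int w-2\int_\Omega w\Big)-Cv,\qquad\sum_{y\in\Gamma}w(y)\le C_2\Big(\int w+v\Big),\tag{3.10}$$

*with positive constants depending only on $\ell_0$.*

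Fix an integer $m\ge4C_2/c_2$ and assume $c_0n\ge m$. In each rich cube, mark the $m$ particles with the lowest labels. Let $\mathcal F$ record the cube of every particle and the positions of all unmarked particles. Under the ideal-gas measure conditioned on $\mathcal F$, the marked particles are independent and uniform in their cubes.

Let $\gamma$ be the Gaussian measure on real fields $\psi$ with density proportional to $\exp(-N\sum_{\mathcal K}|\psi_k|^2/b_k)$. Dropping the modes outside $\mathcal K$ and making the usual Hubbard–Stratonovich transformation gives

$$e^{-\beta W/2}\le\int{\rm d}\gamma\;e^{i\sum_i\psi(x_i)} .$$

Average over the marked particles and apply the Lemma, with $\Omega$ the union of the poor cubes:

$$
\begin{aligned}
\left\langle e^{-\beta W/2}\,\big|\,\mathcal F\right\rangle_0&\le\int{\rm d}\gamma\prod_{Q\ {\rm rich}}\Big|\ell^{-3}\!\int_Qe^{i\psi}\Big|^m\\
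&\le e^{Cv}\int{\rm d}\gamma\;e^{C\int_\Omega w}\prod_{y\in\Gamma}\left(1+|\nabla\psi(y)|^2\right)^{-2}.
\end{aligned}\tag{3.11}
$$

For any $S\ge1$ one has $2w\le\ln S+|\nabla\psi|^2/S$. Also $\int|\nabla\psi|^2\le3N\sum_k|\psi_k|^2$ and $b_k\le Ae^\theta$. Choosing $S$ to be a large constant times $e^\theta$ gives

$$C\int_\Omega w\le C'\theta\nu+\frac N2\sum_{k\in\mathcal K}\frac{|\psi_k|^2}{b_k}.$$

The last term turns $\gamma$ into $2^{|\mathcal K|/2}\gamma'$, where $\gamma'$ is the Gaussian measure with doubled variances, equal to $b_k/N$.

Now sort the fields into classes according to the integer parts $z_y\in\mathbb Z^3$ of the vectors $\nabla\psi(y)$, $y\in\Gamma$. By orthogonality on $\Gamma$, two fields $\psi$ and $\psi^0$ in one class satisfy $\sum_kk^2|\psi_k-\psi^0_k|^2\le3$. Hence

$$\gamma'({\rm class})\le e^{3M}\int{\rm d}\gamma'\,e^{-M\sum_kk^2|\psi_k-\psi_k^0|^2}\le e^{3M}\prod_{k\in\mathcal K}\Big(1+\frac{2Mk^2}Nb_k\Big)^{-1/2}\le n^{Cv}\Delta .\tag{3.12}$$

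The middle step holds because the Gaussian integral is largest at $\psi^0=0$. The last step uses $1+\tau b\ge\tau(1+b)$ for $\tau=2Mk^2/N\le1$, together with $cv\le M\le Cv$ and $\sum_{\mathcal K}\ln(1/|k|)\le Cv$.

On a given class, the product over $\Gamma$ in Eq. (3.11) is at most $\prod_yC(1+|z_y|^2)^{-2}$. Since $\sum_{z\in\mathbb Z^3}(1+|z|^2)^{-2}$ is finite, the sum over classes costs only a factor $e^{Cv}$. Thus

$$\left\langle e^{-\beta W/2}\,\big|\,\mathcal F\right\rangle_0\le n^{Cv}e^{C\theta\nu}\Delta .$$

If $\beta\ge1$, the unused factor $e^{-\beta W/2}$ cancels $e^{C\theta\nu}$ for large $n$, by Eq. (2.7). If $\beta<1$, the relations $\theta\le\ln(2\rho^2)$ and $\rho=n(A\theta)^{3/s}$ imply $\theta\le C\ln n$, so that $e^{C\theta\nu}\le n^{Cv}$. In both cases,

$$\left\langle e^{-\beta W}\,\big|\,\mathcal F\right\rangle_0\le n^{Cv}\Delta .\tag{3.13}$$

There are at most $mv$ marked particles. For tame $\Phi$ and $|t|\le4$, it follows that $e^{t\Phi}\le e^{4mv}\langle e^{t\Phi}|\mathcal F\rangle_0$. Multiplying by $e^{-\beta W}$, averaging, and using Eq. (3.13) proves Eq. (3.4).

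*Proof of the Theorem.* McDiarmid's inequality [14] states that $\langle e^{t(\Phi-\langle\Phi\rangle_0)}\rangle_0\le e^{Nt^2/8}$ for tame $\Phi$. Dividing Eq. (3.4) by Eq. (3.3) therefore gives

$$\left\langle e^{t(\Phi-\langle\Phi\rangle_0)}\right\rangle\le\exp\left\{N\left[t^2/8+C\chi\ln(1/\chi)\right]\right\}.$$

Markov's inequality with $t=\pm4\delta$ yields Eq. (3.1) for $\delta\le1$, and for larger $\delta$ the event is empty. Equation (3.2) follows from Eqs. (3.3) and (3.4) at $t=0$, because the modes outside $\mathcal K$ add at most $Cv$ to the sum, by Eq. (2.4). ∎

I now return to the original units and apply the Theorem to melting. Take any set of $N$ reference sites, and let $r_0=(3/4\pi\rho)^{1/3}$. Denote by $d(x)$ the distance from $x$ to the nearest site. The observable

$$\Phi=\sum_i\min\left\{1,\,d(x_i)^2/r_0^2\right\}$$

is tame. The integral of $1-r^2/r_0^2$ over a ball of radius $r_0$ is $2/(5\rho)$, so $\langle\Phi\rangle_0\ge3N/5$. If the particles can be assigned to the sites with mean square displacement (MSD) at most $r_0^2/2$, then $\Phi\le N/2$. Once $\chi$ is below a constant $\chi_1$, Eq. (3.1) with $\delta=1/10$ gives

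$${\rm Prob}\left({\rm MSD}\le r_0^2/2\right)\le2e^{-N/100}.\tag{3.14}$$

The nearest-neighbour distance $a_{NN}$ is largest for close packing, where it equals $2^{1/6}\rho^{-1/3}$. Hence $r_0/\sqrt2>0.39\,a_{NN}$. Fix any Lindemann ratio $L_m\le0.38$; the values used in Ref. [1] lie between 0.10 and 0.18. Define $T_m(\rho)$ as the supremum of the temperatures at which, with a probability that does not vanish as $N\to\infty$, the root mean square displacement from some translate of the crystal is at most $L_ma_{NN}$.

A net of $O(N)$ translations approximates every translation to within $0.01\,\rho^{-1/3}$. Summing Eq. (3.14) over this net gives the criterion: **no crystal satisfies the Lindemann condition where $\chi\le\chi_1$.** The same conclusion holds simultaneously for any $e^{o(N)}$ candidate structures.

If $T\ge\exp(-c\rho^{s/3})$ and $\rho$ is large, then $\theta\le2c\rho^{s/3}$ and $\chi\le(2Ac)^{3/s}$. Choosing $c$ small proves Eq. (1.2).

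The result can also be stated without reference sites. Take $\Phi=|\rho_k|/2$ and note that $\langle|\rho_k|\rangle_0\le\sqrt N$. With probability tending to 1 as $N\to\infty$, all nonzero wave vectors below any fixed cutoff then satisfy

$$|\rho_k|^2/N^2\le C\chi\ln(1/\chi).\tag{3.15}$$

This bound on the Bragg intensities also covers crystals with vacancies, cluster crystals, and quasicrystals.

## 4. The high-density tail of the Gaussian-core model

For $\phi(r)=e^{-r^2}$ one has $\widetilde\phi(k)=\pi^{3/2}e^{-k^2/4}$, and Eq. (1.2) reads

$$T_m(\rho)\le\exp\left(-c\rho^{2/3}\right).\tag{4.1}$$

To compare this with the elastic criterion, write the zero-temperature energy per particle as $-\frac12+\frac\rho2\sum_G\widetilde\phi(G)$, where $G$ runs over the reciprocal lattice. For the bcc crystal at high density, the shear moduli are dominated by the twelve shortest nonzero vectors, which have $G^2/4=2^{1/3}\pi^2\rho^{2/3}$. To leading order in $G$, a volume-preserving strain $e$ raises the energy density by $(\rho^2/16)\,\widetilde\phi(G)\sum_G(G\cdot eG)^2$. Therefore

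$$c_{44}\simeq c_{11}-c_{12}\simeq\rho^2G^4\widetilde\phi(G)/8 .$$

The elastic MSD of Ref. [1] is of order $T\rho^{1/3}/c_{44}$, so the elastic melting temperature is

$$T_m^{\rm el}\propto\rho^{7/3}\exp\left(-2^{1/3}\pi^2\rho^{2/3}\right).\tag{4.2}$$

Equation (4.1) shows that neither anharmonicity nor an overlooked structure can lower the power $2/3$ in this law. It does not determine the coefficient of $\rho^{2/3}$.

The power $2/3$ cannot be increased in the range of validity of the Theorem. Let $N$ be a perfect cube, fix $0<a\le\pi^2$, and suppose that $T\le d$, where $d=\exp(-a\rho^{2/3})$. In this argument constants may depend on $a$.

The simple cubic lattice has $W\le CN\rho\,e^{-\pi^2\rho^{2/3}}$. Near that lattice the force on a particle is at most $C\rho$. Hence $W\le CN\rho d$ whenever the particles lie within distance $d$ of distinct sites, an event of ideal-gas probability at least $(c\rho d^3)^N$. Since relative entropy is non-negative,

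$$\langle W\rangle\le-T\ln Z\le CN\rho d+NT\ln\frac1{c\rho d^3}\le CN\rho d .\tag{4.3}$$

Now apply Eq. (2.6) with the unit of length chosen so that $\kappa$ corresponds to the wave number $k_a=\sqrt a\,\rho^{1/3}$. The cubes then have side of order $\rho^{-1/3}$. Because $\widetilde\phi(k_a)=\pi^{3/2}d^{1/4}$, the mean fraction of empty cubes is at most

$$\frac{C\langle W\rangle}{N\rho\,\widetilde\phi(k_a)}\le Cd^{3/4},$$

which tends to zero. In the ideal gas this fraction stays above a positive constant, and the number of empty cubes is a tame observable.

Combining this with Eq. (3.1) gives a sharp statement. Along any sequence of states with $\rho\to\infty$, $V\ge V_0$, and $N$ a cube,

$$\sup_{\Phi\ {\rm tame}}\frac{|\langle\Phi\rangle-\langle\Phi\rangle_0|}N\to0\qquad\text{if and only if}\qquad\frac{\ln(1+\beta)}{\rho^{2/3}}\to0 .\tag{4.4}$$

Ideal-gas behaviour thus extends far below the range $T\gg\rho^{1/2}$ of Ref. [9]. That work does allow more general potentials, and it describes the neighbourhood of an individual point, whereas Eq. (4.4) concerns spatial averages.

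Finally, Eq. (3.2) controls the random-phase approximation. In the thermodynamic limit, the excess free energy per particle satisfies

$$\beta f_{\rm ex}=\frac\beta2\left(\pi^{3/2}\rho-1\right)+\frac1{2\rho}\int\frac{{\rm d}^3k}{(2\pi)^3}\ln\left[1+\beta\rho\widetilde\phi(k)\right]+O\left(\chi\ln\frac1\chi\right).\tag{4.5}$$

For large $\beta\rho$, the second term is asymptotic to $4[\ln(\beta\rho)]^{5/2}/(15\pi^2\rho)$. On the line $T=\exp(-c\rho^{2/3})$ it grows like $\rho^{2/3}$, while the error stays bounded. The approximation is therefore asymptotically exact there even for the fluctuation part of the free energy. This is consistent with the unexpected low-temperature accuracy found numerically in Ref. [6].

## 5. Conclusions

I have shown that, for the potentials (1.1), the high-density fall of the Lindemann melting line is a property of the exact canonical distribution. A solid is excluded as soon as the number of stiff density modes per particle drops below a constant. Like the elastic criterion, this test is read directly from the pair potential, but it involves no harmonic approximation and no choice of lattice. For the GCM it gives an upper bound of the form conjectured by Stillinger, on the same scale at which ideal-gas behaviour provably ends.

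Three questions remain open. I have not proved that a crystal exists at any positive temperature, so the lower half of Stillinger's conjecture is not established. Equation (3.15) makes the Bragg intensities small without showing that they vanish, so a very weak density modulation is not excluded. Lastly, the constants have not been evaluated. For numerical values of $T_m$ near its maximum one must still rely on simulation or on estimates such as that of Ref. [1].

## Appendix: Oscillatory integrals of band-limited fields

The Lemma is proved by showing that a fixed share of $\int w$ comes from points around which $\nabla\psi$ grows by only a bounded factor. Divisions into regions of bounded and unbounded growth were used by Donnelly and Fefferman [15] and by Kovrijkine [16]. The version needed here carries the logarithmic weight $w$. It rests on a weighted form of Kolmogorov's inequality for conjugate functions, in the spirit of Arestov's inequalities [17].

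*One variable.* Let $f$ be a trigonometric polynomial of period $\Lambda$ with values in a Hilbert space. Suppose that its wave numbers lie in $[-1,1]$ and that $|f|\ge1$ on the real axis. Put $w=\ln|f|$ and $w^\sharp(x)=\max_{|z|\le R}\ln|f(x+z)|$, with $z$ complex. A bar will denote the average over $x$. I claim that

$$\overline{w^\sharp}\le C(\overline w+1),\qquad\overline{w\,(w^\sharp-w)^{1/2}}\le C(\overline w+1),\tag{A.1}$$

where $C$ depends only on $R$.

Let $h_0(x,y)$ be the Poisson extension of $w$ to $y>0$, and let $h=h_0+y$. The functions $e^{\pm iz}f(z)$ are bounded in the upper and lower half-plane, respectively. By subharmonicity, $\ln|f(x\pm iy)|\le h(x,y)$.

The Fejér–Riesz theorem gives $|f|=|p(\zeta)|$ on the real axis, where $\zeta=e^{2\pi iz/\Lambda}$. Here $p$ is a polynomial of degree at most $\Lambda/\pi$ whose zeros $\zeta_j$ lie outside the closed unit disc. Thus $h_0=\ln|p|$. Define

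$$q=1-\frac{2\pi}\Lambda\sum_j\frac\zeta{\zeta-\zeta_j}.$$

Then $\partial_yh={\rm Re}\,q$ and $\partial_xh={\rm Im}\,q$. Each fraction has real part less than $1/2$, so ${\rm Re}\,q>0$ and $h$ increases with $y$.

The function $\lambda={\rm Re}\sqrt q$ is positive and harmonic, with $\overline\lambda=1$ and $|q|\le2\lambda^2$. As a function of $q$ in the right half-plane, ${\rm Re}\,q\;{\rm Re}\sqrt q$ has Laplacian ${\rm Re}\,q^{-1/2}>0$. It is therefore subharmonic in $\zeta$, and it equals 1 at $\zeta=0$. So $\overline{\lambda\,{\rm Re}\,q}\ge1$ at every height.

On bounded periodic harmonic functions, $\partial_y$ acts as the symmetric Fourier multiplier $-|k|$. Consequently,

$$\frac{\rm d}{{\rm d}y}\overline{h_0\lambda}=2\,\overline{\lambda\,\partial_yh_0}=2\left(\overline{\lambda\,{\rm Re}\,q}-1\right)\ge0 .$$

Comparison with the limit $y\to\infty$ gives

$$\overline{h_0\lambda}\le\overline w\quad\text{at every height}.\tag{A.2}$$

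By Harnack's inequality, a positive harmonic function in the half-plane changes by at most a factor 3 between $(x,R)$ and $(x+a,R)$ when $|a|\le R$. Hence

$$w^\sharp(x)\le\max_{|a|\le R}h(x+a,R)\le3h(x,R),$$

which proves the first part of Eq. (A.1). Applying Harnack's inequality to $\lambda$, and using $|\partial_xh|\le2\lambda^2$, one also finds

$$w^\sharp(x)-w(x)\le\left[h(x,R)-w(x)\right]+18R\,\lambda(x,R)^2 .$$

The bracket is non-negative. Its average against $w$ is at most $R\overline w$, because Poisson extension is a contraction in $L^2$. Moreover, $w\le h(\cdot,R)$ and Eq. (A.2) give $\overline{w\lambda(\cdot,R)}\le\overline w+R$. Taking square roots, and using the Cauchy–Schwarz inequality for the bracket, proves the second part of Eq. (A.1).

*Three variables.* Let $F_0=(1,\nabla\psi)$, so that $w=\ln|F_0|$. Put $r=16\ell_0$ and $R=2r$. Define $w^*(x)$ as the maximum of $\ln|F_0(x+z)|$ over $z\in\mathbb C^3$ with all $|z_j|\le r$.

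For $j=1,2,3$, let $F_j(x)$ be the function $\alpha\mapsto F_{j-1}(x+Re^{i\alpha}e_j)$, regarded as a vector in $L^2({\rm d}\alpha/2\pi)$, where $e_j$ is the $j$-th coordinate vector. Each $F_j$ is a Hilbert-valued trigonometric polynomial with spectrum in $|k|_\infty\le1$. Put $w_j=\ln|F_j|$. The mean-value property gives $w_j\ge w_{j-1}$, while $w_j\le w_{j-1}^\sharp$, with the maximum taken in the $j$-th variable. Cauchy's formula gives $w^*\le w_3+\ln8$.

Apply Eq. (A.1) to $F_{j-1}$ on each line parallel to $e_j$ and integrate over the other two coordinates. Using $w\le w_{j-1}$ and the subadditivity of the square root, one obtains

$$\int w^*\le C\Big(\int w+v\Big),\qquad\int w\,(w^*-w)^{1/2}\le C\Big(\int w+v\Big).\tag{A.3}$$

The spacing of $\Gamma$ lies between 2 and 4, so $w(y)\le w^*(x)$ throughout the grid cell of $y$. The first part of Eq. (A.3) therefore proves the second inequality in Eq. (3.10).

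Call $x$ *good* if $w^*(x)\le w(x)+D$. For a sufficiently large constant $D$, the second part of Eq. (A.3) implies

$$\int_{\rm good}w\ge\frac12\Big(\int w-v\Big).\tag{A.4}$$

*A cube containing a good point.* I next show that, if $x_0\in Q$ is good and $a=e^{w(x_0)}$, then

$$\Big|\ell^{-3}\int_Qe^{i\psi}\Big|\le Ca^{-c}.\tag{A.5}$$

One may assume $a\ge2$. Some component of $\nabla\psi$, say $g=\partial_1\psi$, then has $|g(x_0)|\ge a/2$. On the polydisc of radius $r$ about $x_0$ one has $|g|\le e^Da$. Since $Q$ lies within distance $r/4$ of $x_0$, Cauchy's estimate gives $|\partial_1g|\le Ca$ on $Q$.

For a real unit vector $e$, Jensen's formula shows that $z\mapsto g(x_0+ze)$ has at most $N_0=1+D/\ln2$ zeros $z_j$ in $|z|\le r/2$. Divide by their Blaschke factors and apply Harnack's inequality to the logarithm of the modulus of the quotient. This gives

$$|g(x_0+te)|\ge ca\prod_j\frac{|t-z_j|}r\qquad(|t|\le r/4).$$

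On each such line, the set where $|g|\le\tau a$ therefore has length at most $C\tau^{1/N_0}$, for $0<\tau\le1$. Integration in polar coordinates gives the same bound for the volume of that set in $Q$.

With $b=a^{3/4}$, write

$$e^{i\psi}=\frac{b^2}{g^2+b^2}\,e^{i\psi}-\frac{ig}{g^2+b^2}\,\partial_1e^{i\psi}.$$

The first term has modulus at most 1. Its modulus is at most $a^{-1/4}$ outside the set $|g|\le a^{7/8}$, whose volume is at most $Ca^{-1/(8N_0)}$. Integrating the second term by parts produces boundary terms of size at most $C/b$ and a bulk term of size at most $Ca/b^2=Ca^{-1/2}$. This proves Eq. (A.5).

For every cube it follows that

$$-\ln\Big|\ell^{-3}\int_Qe^{i\psi}\Big|\ge c\int_{Q\,\cap\,{\rm good}}w-C,$$

the inequality being trivial if $Q$ contains no good point. Summing over the cubes outside $\Omega$ and using Eq. (A.4) gives the first inequality in Eq. (3.10). ∎
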